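\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\underline{d}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[The frequent hypercyclicity criterion for weighted densities]{A short proof of the frequent hypercyclicity criterion for weighted densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst and Mouze proved that the Frequent Hypercyclicity Criterion produces orbits whose return sets have positive lower density for the weights $e^{k/(\log k\,\log^{(s)}k)}$, $s\geq 2$. We give a short and self-contained proof of this theorem. The proof applies to every divergent series of non-negative weights whose general term is negligible compared with its partial sums. As a consequence, a single vector can be chosen for all values of $s$.
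\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Frequent hypercyclicity, which goes back to Bayart and Grivaux \cite{BG}, requires an orbit to spend a positive proportion of its time in each region of the space. Let $T$ be a continuous linear operator on a separable Fr\'echet space $X$ and let $\N=\{1,2,\dots\}$. The \textit{return set} of a vector $x$ to a set $U\subset X$ is
$$N(x,U)=\{n\in\N: T^nx\in U\}.$$
One says that $T$ is \textit{frequently hypercyclic} when, for some $x$, the return sets to all non-empty open sets have positive lower density. The usual way to check this property is the Frequent Hypercyclicity Criterion of \cite{BG}, which we state in the form given by Bonilla and Grosse-Erdmann \cite{BGE}.

\begin{theorem}\label{fhc}
Suppose that $X_0$ is a dense subset of $X$ and that $S:X_0\to X_0$ is a map such that, for every $y\in X_0$,
\begin{enumerate}[(i)]
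\item the series $\sum_{n\geq 0}T^ny$ is unconditionally convergent,
\item the series $\sum_{n\geq 0}S^ny$ is unconditionally convergent,
\item $TSy=y$.
\end{enumerate}
Then $T$ is frequently hypercyclic.
\end{theorem}

Ernst and Mouze discovered that these hypotheses give much more. Assign a weight $\alpha_k$ to each integer $k$ and compute lower densities with these weights. When the weights grow quickly, a set of positive lower density has to be well represented even in short intervals. The main theorem of \cite{EM1} (Theorem 4.12 there) states that Theorem \ref{fhc} remains true for the weights $\alpha_k=e^{k/(\log k\,\log^{(s)}k)}$, where $s\geq2$ and $\log^{(s)}$ is the $s$-th iterate of the logarithm. In \cite{EM2} the same authors reached the weights $e^{k/\log^{(s)}k}$. Both proofs start from a sequence $(n_k)$ defined through the binary digits of $k$, as in \cite[Lemma 9.5]{GP}. A chain of lemmas leads to an exact formula for $n_k$. The deviation of $n_k$ from a linear function is then bounded, and the weighted sums are estimated by summation by parts.

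Our aim is to give a proof that needs none of these computations. Writing $\varphi(n)=\alpha_1+\dots+\alpha_n$, we only use that
$$\varphi(n)\to+\infty\quad\text{and}\quad\alpha_n/\varphi(n)\to0.$$
The resulting statement, Theorem \ref{main} below, therefore covers the weights of \cite{EM1} and \cite{EM2}, and also the weights $e^{k/h(k)}$ where $h$ increases to infinity arbitrarily slowly.

It is well known that everything depends on finding infinitely many large sets of integers which are far apart from one another. B\`es, Menet, Peris and Puig \cite{BMPP} established this principle for general families of sets. The passage from the sets to the vector is the classical one \cite{BG,BGE,GP}, and we write it out in full. Our sets are modelled on those used by Grivaux \cite[Section 2]{Gri} for the natural density. She cuts $[2^j,2^{j+1})$ into intervals of lengths $2^{j-p}$, removes the ends of each interval, and keeps the multiples of an integer depending on $p$. We make two changes to her construction. First, we cut the range of $\varphi$ instead of the set of integers, so that the weight of each block is known in advance. Second, we keep the heaviest residue class in each block, so that the distribution of the weight inside the block plays no role.

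Section \ref{sec_dens} contains the definitions and checks that the weights of Ernst and Mouze satisfy our hypothesis. The theorem is proved in Section \ref{sec_proof}. Section \ref{sec_further}, which is not needed for this proof, gives two complements: one vector can serve for a whole scale of densities, as asked in \cite[Question 4.7]{CEMM}, and our hypothesis is necessary as soon as $\alpha_n/\varphi(n)$ has a limit. The weighted shift counterexample of \cite[Section 5]{EM1} is a separate result, which we do not revisit.

\section{Weighted densities: preliminaries}\label{sec_dens}
We keep the terminology of \cite{EM1}. Let $(\alpha_k)_{k\geq1}$ be a sequence of non-negative numbers with $\sum_k\alpha_k=+\infty$. We set
$$\varphi(0)=0,\qquad\varphi(n)=\sum_{k=1}^n\alpha_k,\qquad w(F)=\sum_{k\in F}\alpha_k,$$
and we call $w(F)$ the \textit{weight} of the finite set $F\subset\N$. The triangular matrix $A=(\alpha_k/\varphi(n))_{k\leq n}$ is the \textit{admissible matrix} with weights $(\alpha_k)$. The finitely many rows where $\varphi(n)=0$ are ignored.

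\begin{definition}
The \textit{lower $A$-density} of a set $E\subset\N$ is
$$\ld_A(E)=\liminf_{n\to+\infty}\frac{w(E\cap[1,n])}{\varphi(n)}.$$
A vector $x$ is \textit{$A$-frequently hypercyclic} for $T$ when $\ld_A(N(x,U))>0$ for every non-empty open set $U\subset X$. The operator $T$ is \textit{$A$-frequently hypercyclic} when it has such a vector.
\end{definition}

Our only hypothesis on an admissible matrix will be
\begin{equation}\label{hyp}
\lim_{n\to+\infty}\frac{\alpha_n}{\varphi(n)}=0,\quad\text{or equivalently}\quad\lim_{n\to+\infty}\frac{\varphi(n-1)}{\varphi(n)}=1.
\end{equation}
It holds whenever the weights are eventually positive and
\begin{equation}\label{ratio}
\limsup_{k\to+\infty}\frac{\alpha_{k+1}}{\alpha_k}\leq1.
\end{equation}
Indeed, \eqref{ratio} gives $\liminf_n\alpha_{n-i}/\alpha_n\geq1$ for each fixed $i\geq0$. Summing over $0\leq i<m$, we get $\liminf_n\varphi(n)/\alpha_n\geq m$ for every $m$.

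\begin{example}\label{ex}
Suppose that $\alpha_k=e^{k/h(k)}$ for large $k$, where $h$ is eventually non-decreasing and tends to $+\infty$. For large $k$ we have $\alpha_k\geq1$ and
$$\alpha_{k+1}\leq e^{(k+1)/h(k)}=e^{1/h(k)}\alpha_k.$$
Hence these weights define an admissible matrix which satisfies \eqref{ratio}, and so \eqref{hyp}. The choice $h(k)=\log k\,\log^{(s)}k$ gives the matrix $\tilde B_s$ of \cite{EM1}. The choice $h(k)=\log^{(s)}k$ gives the matrix $\tilde D_s$ of \cite{EM2}.
\end{example}

\section{Frequent hypercyclicity criterion: construction by blocks}\label{sec_proof}
We begin with the sets of integers. The following lemma takes the place of Lemmas 4.1--4.11 of \cite{EM1}.

\begin{lemma}\label{sets}
Let $A$ be an admissible matrix satisfying \eqref{hyp} and let $(N_p)_{p\geq1}$ be positive integers. There are pairwise disjoint sets $E_p\subset\N$, $p\geq1$, such that
\begin{enumerate}[(a)]
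\item $n\geq N_p$ for every $n\in E_p$;
\item $|n-m|\geq\max(N_p,N_q)$ whenever $n\in E_p$, $m\in E_q$ and $n\neq m$;
\item $\ld_A(E_p)\geq2^{-p-2}/N_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p,j\geq1$, consider the block
$$J_{p,j}=\{n\in\N:\ 2^j(1+2^{-p})<\varphi(n)\leq2^j(1+2^{1-p})\}.$$
For fixed $j$, the real intervals which appear here form a partition of $(2^j,2^{j+1}]$. Since $\varphi$ is non-decreasing and unbounded, the blocks are pairwise disjoint finite intervals of integers, possibly empty. Let $J'_{p,j}$ be what remains of $J_{p,j}$, if anything, after deleting its first $N_p$ and its last $N_p$ elements. Split $J'_{p,j}$ into residue classes modulo $N_p$ and let $E_{p,j}$ be a class of largest weight, so that $w(E_{p,j})\geq w(J'_{p,j})/N_p$. We set
$$E_p=\bigcup_{j\geq1}E_{p,j}.$$

These sets are pairwise disjoint and satisfy (a). Let $n\in E_{p,j}$ and $m\in E_q$ be distinct. If $m\in J_{p,j}$, then $m\in E_{p,j}$ and $N_p$ divides $n-m$. Otherwise $N_p$ deleted integers lie between $n$ and $m$. In both cases $|n-m|\geq N_p$, and (b) follows by symmetry.

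To prove (c), fix $p$ and let $j\to+\infty$. Put $a=2^j(1+2^{-p})$ and $b=2^j(1+2^{1-p})$. Then $J_{p,j}=(u,v]\cap\N$, where the integers $u,v\geq 0$ are defined by
$$\varphi(u)\leq a<\varphi(u+1),\qquad\varphi(v)\leq b<\varphi(v+1).$$
Both $u$ and $v$ tend to infinity with $j$. By \eqref{hyp}, $\varphi(n+i)\sim\varphi(n)$ as $n\to+\infty$ for each fixed $i\in\Z$. Therefore $\varphi(u+N_p)\sim a$ and $\varphi(v-N_p)\sim b$. As $a<b\leq2^{j+1}$, we obtain
$$w(J'_{p,j})\geq\varphi(v-N_p)-\varphi(u+N_p)=b-a+o(2^j)=2^j\big(2^{-p}+o(1)\big).$$
Now, given a large integer $n$, choose $j$ such that $2^{j+1}<\varphi(n)\leq2^{j+2}$. Since $\varphi\leq2^{j+1}$ on $J_{p,j}$, this block lies in $[1,n]$, and
$$\frac{w(E_p\cap[1,n])}{\varphi(n)}\geq\frac{w(E_{p,j})}{2^{j+2}}\geq\frac{2^{-p}+o(1)}{4N_p}.$$
This gives (c), because $j$ tends to infinity with $n$.
\end{proof}

We can now prove the theorem of Ernst and Mouze, for all the matrices covered by the lemma.

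\begin{theorem}\label{main}
Let $T$ be an operator on a separable Fr\'echet space $X$ which satisfies the hypotheses of Theorem \ref{fhc}. Then $T$ is $A$-frequently hypercyclic for every admissible matrix $A$ satisfying \eqref{hyp}. In particular, $T$ is $\tilde B_s$-frequently hypercyclic for every $s\geq2$.
\end{theorem}

\begin{proof}
Write $\|x\|=d(x,0)$, where $d$ is a complete translation-invariant metric defining the topology of $X$. Choose a sequence $(y_p)_{p\geq1}$ in $X_0$ which is dense in $X$ and takes each of its values infinitely often. For $k\in\Z$, put
$$y_{p,k}=S^ky_p\ \text{ if }k\geq0,\qquad y_{p,k}=T^{-k}y_p\ \text{ if }k<0.$$
By (iii), $Ty_{p,k}=y_{p,k-1}$ for every $k\in\Z$. By (i), (ii) and the Cauchy criterion for unconditional convergence, there are positive integers $N_p$ such that
\begin{equation}\label{tail}
\Big\|\sum_{k\in F}y_{q,k}\Big\|\leq2^{-p}\quad\text{for all }q\leq p\text{ and all finite }F\subset\{k\in\Z:|k|\geq N_p\}.
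\end{equation}
Since $X$ is complete, subseries of unconditionally convergent series converge unconditionally, and \eqref{tail} extends to infinite sets $F$ by passing to the limit.

Let $(E_p)$ be given by Lemma \ref{sets} and define
$$x=\sum_{q\geq1}\ \sum_{m\in E_q}y_{q,m}.$$
By (a) and \eqref{tail}, the $q$-th inner sum is within $2^{-q}$ of the origin, so the outer series converges. Let $n\in E_p$. As $T^n$ is linear and continuous and $n$ belongs to no other set $E_q$, we have
$$T^nx-y_p=\sum_{q\geq1}\ \sum_{m\in E_q\setminus\{n\}}y_{q,m-n}.$$
In the $q$-th inner sum, (b) gives $|m-n|\geq N_{\max(p,q)}$. Hence, by \eqref{tail},
$$\|T^nx-y_p\|\leq\sum_{q\geq1}2^{-\max(p,q)}=(p+1)2^{-p}.$$

Any non-empty open set $U$ contains a ball of radius $\varepsilon>0$ centred at some $y_q$. Choose $p$ with $y_p=y_q$ and $(p+1)2^{-p}<\varepsilon$. Then $E_p\subset N(x,U)$, and (c) yields $\ld_A(N(x,U))>0$. The assertion about $\tilde B_s$ follows from Example \ref{ex}.
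\end{proof}

\section{Further results}\label{sec_further}
The vector built above depends on $A$. Charpentier, Ernst, Mestiri and Mouze \cite[Question 4.7]{CEMM} asked whether one vector can serve for the whole scale of densities obtained in \cite{EM2}. Since Theorem \ref{main} allows weights beyond this scale, a diagonal argument gives such a vector. The comparison of densities at the end of the proof is classical; see \cite[Lemma 2.8]{EM1}.

\begin{proposition}\label{common}
Let $T$ satisfy the hypotheses of Theorem \ref{fhc}. Let $A^{(s)}$, $s\geq1$, be admissible matrices whose weights $(\alpha^{(s)}_k)$ are eventually positive and satisfy \eqref{ratio}. Then some vector is $A^{(s)}$-frequently hypercyclic for $T$ for all $s$ simultaneously. In particular, one vector serves for all the matrices $\tilde B_s$ and $\tilde D_s$.
\end{proposition}

\begin{proof}
Choose positive integers $K_1<K_2<\cdots$ such that $\alpha^{(s)}_{k+1}\leq(1+1/i)\,\alpha^{(s)}_k$ whenever $s\leq i$ and $k\geq K_i$. Put
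$$\beta_k=1\ \text{ for }k\leq K_1,\qquad\beta_{k+1}=(1+1/i)\,\beta_k\ \text{ for }K_i\leq k<K_{i+1}.$$
The matrix $B$ with weights $(\beta_k)$ is admissible and satisfies \eqref{ratio}, so $T$ has a $B$-frequently hypercyclic vector by Theorem \ref{main}. It is thus enough to show that $\ld_B(E)>\delta>0$ implies $\ld_{A^{(s)}}(E)\geq\delta$.

Set $c_k=\alpha^{(s)}_k/\beta_k$ and $R_n=\sum_{k\leq n}\beta_k(\mathbf{1}_E(k)-\delta)$. From some index $K$ on, $(c_k)$ is non-increasing and $R_k\geq0$. For $n>K$, Abel summation gives
$$\sum_{k=K+1}^n\alpha^{(s)}_k(\mathbf{1}_E(k)-\delta)=c_nR_n-c_KR_K+\sum_{k=K}^{n-1}(c_k-c_{k+1})R_k\geq-c_KR_K.$$
We divide by $\sum_{k\leq n}\alpha_k^{(s)}$ and let $n\to+\infty$ to conclude.
\end{proof}

The same vector also serves for any admissible matrix with weights $(\alpha_k)$ such that $(\alpha_k/\alpha^{(s)}_k)$ is eventually non-increasing for some $s$, because $(\alpha_k/\beta_k)$ is then eventually non-increasing too.

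We end with the necessity of \eqref{hyp}. Ernst and Mouze showed that no operator is frequently hypercyclic for the weights $e^k$, in \cite[Proposition 3.7]{EM1} for Banach spaces and in \cite{EM2} for Fr\'echet spaces. Their argument with the gaps of return sets adapts as follows.

\begin{proposition}\label{sharp}
Let $A$ be an admissible matrix with $\liminf_n\alpha_n/\varphi(n)>0$. Then no operator on a non-zero Fr\'echet space is $A$-frequently hypercyclic.
\end{proposition}

\begin{proof}
There is $\theta\in(0,1)$ such that $\varphi(n-1)\leq\theta\varphi(n)$ for large $n$. Suppose that $x$ is $A$-frequently hypercyclic for $T$, and take disjoint non-empty open sets $U$ and $V$ with $0\in V$. For $M\geq1$, the set $W=\bigcap_{i=1}^M(T^i)^{-1}(V)$ is an open neighbourhood of $0$, so $N(x,W)$ is infinite. If $n\in N(x,W)$, none of the integers $n+1,\dots,n+M$ lies in $N(x,U)$. Hence
$$\ld_A(N(x,U))\leq\limsup_{n\to+\infty}\frac{\varphi(n)}{\varphi(n+M)}\leq\theta^M.$$
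As $M$ is arbitrary, $\ld_A(N(x,U))=0$, which is a contradiction.
\end{proof}

Thus, when $\alpha_n/\varphi(n)$ has a limit, the Frequent Hypercyclicity Criterion implies $A$-frequent hypercyclicity if and only if this limit is zero.

\end{document}
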